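\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[scale={.72,.8}]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hC}{\widehat C}
\newcommand{\hZ}{\widehat Z}
\newcommand{\ut}{\underline t}
\newcommand{\us}{\underline s}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tv}{d_{\mathrm{TV}}}

\title[Affine processes and the Euler scheme]{Affine processes and the Euler scheme: sharp rates without the Feller condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J80, 60H35, 65C05, 91G60}
\keywords{Affine processes, multiparameter time change, full truncation Euler scheme, Heston model, multilevel Monte Carlo}

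\begin{document}

\begin{abstract}
We find the rate of convergence of the Euler scheme for the multiparameter time change equation of an affine process on $\R_+^m\times\R^n$. The time changes converge with strong order $1$ and the process with strong order $1/2$. Nothing is assumed about the behaviour at the boundary, and the jumps need only have finite mean. Our bounds lose a logarithm only when some coordinate has no immigration drift. For the Cox--Ingersoll--Ross process the scheme has the law of the full truncation scheme, whose strong order under the usual It\^o coupling can be arbitrarily small. We deduce that, up to logarithms and for every Feller ratio, full truncation approximates the Heston log-price with order one in total variation, and multilevel Monte Carlo has cost $\varepsilon^{-2}$ for affine jump diffusions. We also obtain a polynomial rate for the Euler scheme of the rough Heston model.
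\end{abstract}

\maketitle

\section{Introduction}

Affine processes on $\R_+^m\times\R^n$, classified in \cite{DFS}, are the Markov processes whose Fourier--Laplace transform is the exponential of an affine function of the starting point. Multitype continuous branching processes with immigration and the square-root models of finance belong to this class. Their marginal laws can be computed from Riccati equations, but their paths have to be simulated, and the known error bounds deteriorate when the process visits the boundary. We show that this deterioration disappears when the process and its discretization are coupled through a time change.

Consider independent L\'evy processes $X^1,\dots,X^m,Y$ with values in $\R^{m+n}$, which we call the drivers. For $i,j\le m$, assume that $Y^j$ is a subordinator, that $X^{i,j}$ is a subordinator if $i\ne j$, and that $X^{j,j}$ has no negative jumps. Let $\beta$ be an $(m+n)\times(m+n)$ matrix which vanishes outside its lower right $n\times n$ block, and let $z\in\R_+^m\times\R^n$. The time change equation is
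\begin{equation}\label{eq:main}
Z_t=z+\sum_{i=1}^m X^i(C^i_t)+Y_t+C_t\beta,\qquad C_t=\int_0^tZ_s\,ds .
\end{equation}
We refer to $C^1,\dots,C^m$ as the clocks. Equations of this kind go back to Kurtz \cite{Kurtz}, and Kallsen \cite{Kallsen} used them to represent affine processes in law. Caballero, P\'erez Garmendia and Uribe Bravo \cite{CPU} proved that \eqref{eq:main} has a unique solution in $\R_+^m\times\R^n$. (They impose an independence condition on the Gaussian parts. It concerns only the last $n$ coordinates, which solve a linear equation once the clocks are known, and we do not impose it.)

The same authors proposed the following scheme and proved that it converges, without a rate. Fix a span $h\in(0,1/2]$, put $\ut=h\lfloor t/h\rfloor$, and define recursively
\begin{equation}\label{eq:scheme}
V_t=z+\sum_{i=1}^m X^i(\hC^i_{\ut})+Y_{\ut}+\hC_{\ut}\beta,\qquad
\hZ_t=\Pi V_t,\qquad \hC_t=\int_0^t\hZ_s\,ds .
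\end{equation}
Here $\Pi$ replaces each of the first $m$ coordinates by its positive part. Let $b\ge0$ be the smallest of the drift coefficients of the subordinators $Y^1,\dots,Y^m$, and set
\[
\ell_h=\log\Big(e+\frac1{b+h}\Big).
\]
Thus $\ell_h$ is bounded if $b>0$, and is at most of order $\log(1/h)$ in any case.

\begin{theorem}\label{th:main}
Suppose that the drivers have finite means and let $T>0$. There is a constant $K$ such that, for all $h\in(0,1/2]$, $t\le T$ and $j\le m$,
\[
\E|C^j_t-\hC^j_t|\le Kh\ell_h
\qquad\text{and}\qquad
\E|Z_t-\hZ_t|\le K\sqrt{h\ell_h}.
\]
If the drivers have finite variances, then also $\E|Z_t-\hZ_t|^2\le Kh\ell_h$.
\end{theorem}

The constant depends only on $T$, $m$, $n$ and on \emph{upper} bounds for $|z|$, $|\beta|$, the means and Gaussian covariances of the drivers, and the integrals of $|y|\wedge|y|^2$ (of $|y|^2$ for the last assert) against their L\'evy measures. There is no condition of Feller type and no ellipticity. Neither exponent can be improved. If $X^1=0$ and $Y^1_t=bt$ with $m=1$, the error of the clock at a grid time $t$ is $bth/2$. If $Z$ has a Brownian part, it moves by an amount of order $\sqrt h$ during a step on which $\hZ$ is constant. Remark~\ref{rem:moments} removes the moment assumption.

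The same orders hold uniformly in time, up to logarithms which we have not tried to optimize.

\begin{theorem}\label{th:uniform}
Suppose that the drivers have finite means. Then, for $j\le m$,
\[
\E\sup_{t\le T}|C^j_t-\hC^j_t|\le Kh\ell_h\log^2(1/h).
\]
If the drivers have no jumps, then $\E\sup_{t\le T}|Z_t-\hZ_t|^2\le Kh\ell_h\log^3(1/h)$.
\end{theorem}

To compare these results with earlier ones, consider the Heston model
\begin{equation}\label{eq:heston}
dv_t=(b-\kappa v_t)\,dt+\sigma\sqrt{v_t}\,dW_t,\qquad
dx_t=-\tfrac12v_t\,dt+\sqrt{v_t}\,(\rho\,dW_t+\bar\rho\,dW^\perp_t),
\end{equation}
where $v_0,b,\sigma>0$, $\kappa\in\R$ and $\bar\rho=\sqrt{1-\rho^2}$. Its Feller ratio is $\nu=2b/\sigma^2$, and $v$ hits zero when $\nu<1$, as is common in applications. The model is obtained from \eqref{eq:main} with $m=n=1$, $\beta=0$, $Y_t=(bt,0)$ and
\begin{equation}\label{eq:drivers}
X^{1,1}_c=\sigma B_c-\kappa c,\qquad X^{1,2}_c=\rho B_c+\bar\rho B^\perp_c-c/2,
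\end{equation}
where $B$ and $B^\perp$ are independent Brownian motions. Given the past, the increments of $B$ and $B^\perp$ used by \eqref{eq:scheme} in one step are centred Gaussian with variance $h\hZ^1$. Hence \eqref{eq:scheme} has exactly the law of the \emph{full truncation scheme} of Lord, Koekkoek and van Dijk \cite{LKD}, a standard method for this model.

Strong errors are traditionally measured by driving the scheme with the increments of $W$. Under that coupling, Cozma and Reisinger \cite{CR} obtained order $1/2$ for full truncation when $\nu>3$, and Mickel and Neuenkirch \cite{MN1} obtained $L^1$ order $1/2-\varepsilon$ when $\nu>1$. Hefter and Herzwurm \cite{HH} gave a scheme of $L^1$ order $\min(\nu,1/2)-\varepsilon$. A dependence on $\nu$ is unavoidable there: Hefter and Jentzen \cite{HJ} proved that, for $\nu<1$, every approximation of $v_T$ based on $N$ equidistant values of $W$ has $L^1$ error at least a constant times $N^{-\nu}$. Theorems \ref{th:main} and \ref{th:uniform} show that this barrier is a property of the coupling. In Wasserstein distance on path space, full truncation has order $1/2$, up to logarithms, for every $\nu>0$.

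The estimate for the clocks also controls the weak error, with no regularity of the payoff.

\begin{corollary}\label{cor:tv}
Let $|\rho|<1$, and let $\widehat x_T$ be the full truncation approximation of $x_T$ in \eqref{eq:heston}, where $T$ is a multiple of $h$. For every value of $\nu$, the laws of $x_T$ and $\widehat x_T$ satisfy
\[
\tv(x_T,\widehat x_T)\le Kh\log(1/h).
\]
\end{corollary}

This covers puts and digital options, and calls by parity. For the symmetrized and absorbed Euler schemes and smooth payoffs, the weak order proved in \cite{MN2} is $1$ for $\nu>1$ and $\nu-\varepsilon$ for $\nu\le1$. We know of no earlier proof that full truncation has weak order close to one for all $\nu$.

The coupling can be simulated, so it can be used in the multilevel Monte Carlo method of Giles \cite{Giles}.

\begin{corollary}\label{cor:mlmc}
Suppose that the drivers have finite variances and finite L\'evy measures, whose jumps can be sampled at unit cost. Let $F(Z)$ be a Lipschitz function of $C_T$ and of finitely many values of $Z$. If the drivers have no jumps, $F$ may be any functional which is Lipschitz for the uniform norm on $[0,T]$ and can be evaluated on step functions at linear cost. Then $\E F(Z)$ can be estimated with root mean square error $\varepsilon$ at expected cost $O(\varepsilon^{-2}\log^6(1/\varepsilon))$.
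\end{corollary}

Methods valid for all $\nu$ were known in special situations. In one dimension $v$ can be sampled exactly \cite{BK}, and Zheng \cite{Zheng} based a multilevel method on this. Alfonsi \cite{Alf10} constructed splitting schemes of weak order two for smooth test functions. Corollary~\ref{cor:mlmc} applies in any dimension, with interacting coordinates and state-dependent jumps, and uses only the Euler scheme.

Our last result concerns the rough Heston model. Let $H\in(0,1/2)$, $\alpha=H+1/2$ and $G(t)=t^{\alpha-1}/\Gamma(\alpha)$. The log-price is as in \eqref{eq:heston}, but the variance solves
\begin{equation}\label{eq:rough}
v_t=v_0+\int_0^tG(t-s)\big[(b-\kappa v_s)\,ds+\sigma\sqrt{v_s}\,dW_s\big].
\end{equation}
This equation has a non-negative weak solution, which is unique in law \cite{ALP}. Recent preprints of Huber \cite{Huber} and Neuman \cite{Neuman} show that pathwise uniqueness fails for it. Richard, Tan and Yang \cite{RTY} proved that its Euler scheme converges in law, and we know of no rate. With the drivers \eqref{eq:drivers} and $t_k=kh$, this scheme can be written as
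\begin{equation}\label{eq:roughscheme}
V_k=v_0+\sum_{i<k}G(t_k-t_i)\big[bh+X^{1,1}(c_{i+1})-X^{1,1}(c_i)\big],\qquad c_{k+1}=c_k+hV_k^+,
\end{equation}
with $c_0=0$. Let $\hC$ interpolate the values $\hC_{t_k}=c_k$ linearly, and put $\widehat x_T=x_0+X^{1,2}(\hC_T)$ and $C_t=\int_0^tv_s\,ds$.

\begin{theorem}\label{th:rough}
The rough Heston model and its Euler scheme can be coupled so that
\[
\sup_{t\le T}\E|C_t-\hC_t|\le K\big(h^{2H}\log(1/h)+h^{1/2}\big).
\]
For every $\theta<\min(2H,1/2)$ we have $\E|x_T-\widehat x_T|\le K_\theta h^{\theta/2}$ and, if $|\rho|<1$, $\tv(x_T,\widehat x_T)\le K_\theta h^\theta$.
\end{theorem}

Unlike those of Theorem~\ref{th:main}, these exponents are not claimed to be sharp.

Time changes have been used before in error analysis, for tau-leaping in \cite{AGK} and for one-dimensional diffusions in \cite{AKU,FI}. They also underlie the inverse Gaussian schemes of \cite{AJ,AJA}; see \cite{AJAS} for the corresponding Volterra clocks. We borrow from \cite{Kurtz,AGK} the idea of comparing two clocks by optional stopping at their maximum and their minimum. Used alone, that idea gives only half of the orders in Theorem~\ref{th:main}. The reason is that the local error of the scheme is a martingale increment, but it gets multiplied by the sign of $C-\hC$, which may change during the step and destroy the cancellation. Our new ingredient is to compare $\hC$ with $C_{\cdot+r}$ and to average over $r\in[0,h]$. The shifts for which the sign changes during a given step form a small set. Its size is inversely proportional to the current speed, while the variance of the local error is proportional to that speed, so the two effects cancel all the way to the boundary.

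Section~\ref{sec:prelim} collects estimates on the clocks, and Section~\ref{sec:path} contains the deterministic part of the argument. We prove Theorems \ref{th:main} and \ref{th:uniform} for the clocks in Section~\ref{sec:clocks} and for the process in Section~\ref{sec:process}. The corollaries and Theorem~\ref{th:rough} are proved in Section~\ref{sec:appl}.

\section{Preliminaries on the clocks}\label{sec:prelim}

Until Section~\ref{sec:appl} the drivers have finite means, and $K$ denotes a constant, as described after Theorem~\ref{th:main}, which may change from line to line. By enlarging $T$ we assume that $T\ge1$ is a multiple of $h$. We write $t_k=kh$.

For $i\le m$, let $(\Hh^i_c)_{c\ge0}$ be the usual augmentation of the filtration generated by $X^i$ up to time $c$ together with the \emph{whole} paths of the other drivers. Then $X^i$ is a L\'evy process in this filtration. Each $C^i_t$ is an $\Hh^i$-stopping time, because $(C^1_t,\dots,C^m_t)$ is a multiparameter stopping time \cite[Lemma 7]{CPU}. The same holds for $\hC^i_t$. Indeed, induction on $k$ shows that $\hC^i_{t_k}$ is a stopping time, and that $V_{t_k}$ and $(\hC_t,t\le t_{k+1})$ are measurable with respect to $\Hh^i$ at that time.

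Every coordinate of $X^i$ can be written as $M+R$. Here $M$ is a square integrable L\'evy martingale, made of the Gaussian part and the compensated jumps of size at most $1$, while $R$ consists of a drift and the larger jumps. For a subordinator we may take $M=0$. Let $\var(R;\Lambda)$ be the total variation of $R$ on an interval $\Lambda$. If $\tau\le\tau'$ are integrable $\Hh^i$-stopping times, then Doob's inequality and Wald's identities give
\begin{equation}\label{eq:wald}
\begin{gathered}
\E[M(\tau')-M(\tau)\mid\Hh^i_\tau]=0,\qquad \E\var(R;[\tau,\tau'])\le K\E(\tau'-\tau),\\
\E\Big[\sup_{\tau\le c\le\tau'}|M(c)-M(\tau)|^2\Bigm|\Hh^i_\tau\Big]\le K\E[\tau'-\tau\mid\Hh^i_\tau].
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:moments}
Let $Z^*=\max_{j\le m}\sup_{t\le T+1}Z^j_t\vee\hZ^j_t$. Then $\E Z^*\le K$.
\end{lemma}

\begin{proof}
When the drivers have finite means, $(Z^1,\dots,Z^m)$ does not explode and has a locally bounded mean \cite{DFS,BLP}. Hence $\E C^i_t<\infty$, and $\E\hC^i_t<\infty$ by induction on the steps. By \eqref{eq:wald}, $\E\sup_{s\le t}Z^j_s\le K(1+\sum_i\E C^i_t)$ for $t\le T+1$, and likewise for the scheme. Apply Gronwall's lemma.
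\end{proof}

The scheme can overshoot the boundary. The next lemma is the only source of the factor $\ell_h$.

\begin{lemma}\label{lem:debt}
For $j\le m$ and $t_k\le T$ we have $\E(V^j_{t_k})^-\le Kh\ell_h$.
\end{lemma}

\begin{proof}
Write $V_k=V^j_{t_k}$ and $c_k=\hC^j_{t_k}$. Since $X^{j,j}$ has no negative jumps, there is a constant $K_0$ with $\log\E e^{-\lambda X^{j,j}_1}\le K_0(\lambda+\lambda^2)$ for all $\lambda\ge0$. By \eqref{eq:wald} and Lemma~\ref{lem:moments}, $\E|V_k|\le K$, so we may assume that $h\le1/(2K_0)$. Take $\lambda=1/(2K_0h)$, so that $hK_0(\lambda+\lambda^2)\le\lambda$. We have
\[
V_{k+1}\ge V_k+bh+X^{j,j}(c_k+hV_k^+)-X^{j,j}(c_k).
\]
With $q=e^{-\lambda bh}=e^{-b/(2K_0)}$, the strong Markov property gives
\[
\E[e^{-\lambda V_{k+1}}\mid\Hh^j_{c_k}]\le q\,e^{-\lambda V_k+\lambda V_k^+}\le q\,(1+e^{-\lambda V_k}).
\]
As $V_0\ge0$, it follows that $\E e^{-\lambda V_k}\le1+q+\dots+q^k\le K(1+1/(b+h))$. By Jensen's inequality, $\lambda\E V_k^-\le\log(1+\E e^{-\lambda V_k})\le K\ell_h$.
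\end{proof}

\section{Pathwise analysis of the Euler scheme}\label{sec:path}

In this section we fix a sample path and a coordinate $j\le m$. We drop the index $j$ from $C^j$, $\hC^j$, $Z^j$, $V^j$ and $Y^j$, and write $c_k=\hC_{t_k}$ and $V_k=V_{t_k}$. Step $k$ is the interval $[t_k,t_{k+1})$, and primes denote right-hand derivatives.

Decompose $X^{j,j}=M+R^j$ as in Section~\ref{sec:prelim}, and put $R^i=X^{i,j}$ for $i\ne j$. Then
\begin{align*}
Z_t&=M(C_t)+I_t,& I_t&=z_j+\sum_{i\le m}R^i(C^i_t)+Y_t,\\
V_t&=M(\hC_{\ut})+\widehat I_t,& \widehat I_t&=z_j+\sum_{i\le m}R^i(\hC^i_{\ut})+Y_{\ut}.
\end{align*}
Let $\Lambda^i_k$ be the smallest interval containing $C^i_{t_k}$, $C^i_{t_{k+2}}$, $\hC^i_{t_k}$ and $\hC^i_{t_{k+1}}$, and define
\[
S_k=\sup_{c_k\le c\le c_{k+1}}|M(c)-M(c_k)|,\qquad
J_k=\sum_{i\le m}\var(R^i;\Lambda^i_k)+Y_{t_{k+2}}-Y_{t_k}.
\]
Any two of the numbers $\widehat I_{t_k}$ and $I_s$, $s\in[t_k,t_{k+2}]$, differ by at most $J_k$. Note that $S_k=0$ when $V_k\le0$.

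\subsection{Shifts for which the clocks meet}
For $r\in[0,h]$ put $C^{(r)}_t=C_{t+r}$, and let
\[
\mathcal R_k=\{r\in[0,h]:C^{(r)}_s=\hC_s\text{ for some }s\in[t_k,t_{k+1}]\}.
\]

\begin{lemma}\label{lem:meet}
If $V_k>0$, then $\mathcal R_k$ has diameter at most $2h(S_k+J_k)/V_k$, and
\[
\frac1h\int_0^hS_k\one_{\mathcal R_k}(r)\,dr\le\frac{3S_k^2}{V_k}+J_k .
\]
\end{lemma}

\begin{proof}
Let $r_1,r_2\in\mathcal R_k$, with meeting times $s_1,s_2$. The times $u_i=s_i+r_i$ belong to $[t_k,t_{k+2}]$, and $C_{u_i}=\hC_{s_i}\in[c_k,c_{k+1}]$. Since $C$ is non-decreasing, $C_u\in[c_k,c_{k+1}]$ for all $u$ between $u_1$ and $u_2$. For these $u$ we therefore have $|Z_u-V_k|\le S_k+J_k$. Now $C_{u_2}-C_{u_1}=V_k(s_2-s_1)$, so
\[
V_k|r_2-r_1|=\Big|\int_{u_1}^{u_2}(V_k-Z_u)\,du\Big|\le2h(S_k+J_k).
\]
This is the first claim. The second follows from
\[
S_k\min\Big(1,\frac{2(S_k+J_k)}{V_k}\Big)\le\frac{2S_k^2}{V_k}+S_k\sqrt{\frac{2J_k}{V_k}}\le\frac{3S_k^2}{V_k}+\frac{J_k}2 .\qedhere
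\]
\end{proof}

\subsection{The maximum and the minimum are approximate solutions}
Define the \emph{defect} of a function $\gamma$ by
\[
\D_t(\gamma)=\gamma_t-\int_0^t\big(M(\gamma_s)+I_s\big)\,ds,
\]
so that $\D(C)=0$. For a function $\chi$ with values in $\{0,1\}$, put
\[
A_t(\chi)=\int_0^t\chi_{\us}\,\big(M(\hC_s)-M(\hC_{\us})\big)\,ds .
\]
Finally, let $\chi^r_s=\one\{C^{(r)}_s>\hC_s\}$ and
\[
P^r_t=C_h+h\sum_{t_k<t}\big(J_k+V_k^-+S_k\one_{\mathcal R_k}(r)\big)+\sup_{s\le t}\big(|A_s(1)|+|A_s(\chi^r)|\big).
\]

\begin{lemma}\label{lem:defect}
Let $r\in[0,h]$, and let $\gamma$ be one of $C^{(r)}$, $\hC$, $C^{(r)}\wedge\hC$ and $C^{(r)}\vee\hC$. Then $|\D_s(\gamma)|\le P^r_t$ for all $s\le t\le T$.
\end{lemma}

\begin{proof}
We have $\gamma=\chi\hC+(1-\chi)C^{(r)}$, where $\chi$ is $0$, $1$, $\chi^r$ or $1-\chi^r$ respectively. Two Lipschitz functions have the same derivative almost everywhere on the set where they agree. Hence $\gamma'_s=\chi_sV_s^++(1-\chi_s)Z_{s+r}$ for almost every $s$, and
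\begin{align*}
\D_t(\gamma)=\gamma_0&+\int_0^t\Big[(1-\chi_s)(I_{s+r}-I_s)+\chi_s\big(V_s^-+\widehat I_s-I_s\big)\Big]ds\\
&-A_t(\chi)-\int_0^t(\chi_s-\chi_{\us})\big(M(\hC_s)-M(\hC_{\us})\big)\,ds .
\end{align*}
Here $0\le\gamma_0\le C_h$. On step $k$ the first integrand is at most $J_k+V_k^-$ in absolute value. The second is at most $S_k$, and it vanishes if $r\notin\mathcal R_k$, because $\chi$ is then constant on the step. Finally, $A(1-\chi^r)=A(1)-A(\chi^r)$.
\end{proof}

\subsection{A uniform estimate}
The last lemma reduces the uniform distance between the clocks to the supremum of a function which will turn out to be a martingale. Its proof bounds the speed of the leading clock times the time that the other one needs to catch up.

\begin{lemma}\label{lem:uniform}
Let $r\in[0,h]$ and $\gamma=C^{(r)}\wedge\hC$, and let $\Gamma$ be either $C^{(r)}$ or $\hC$. Put
\[
N(c)=\int_0^T\big(M(\Gamma_s\wedge c)-M(\gamma_s\wedge c)\big)\,ds,\qquad Q=\sup_{c\ge0}N(c)+3P^r_T .
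\]
Then $\sup_{u\le T}(\Gamma_u-\gamma_u)\le Q\log(T/h)+3hZ^*$.
\end{lemma}

\begin{proof}
Note that $Q\ge0$. We first show that
\begin{equation}\label{eq:catch}
(u-t)\,\Gamma'_t\le Q\qquad\text{whenever $t\le u\le T$ and $\Gamma_t>\gamma_u$.}
\end{equation}
We may assume that $\Gamma'_t>0$. Put $c=\Gamma_t$ and $t'=T\wedge\inf\{s\ge t:\gamma_s\ge c\}$. Then $t'\ge u$, $\gamma_{t'}\le c$ and
\begin{align*}
N(c)&=\int_0^tM(\Gamma_s)\,ds+(t'-t)M(c)-\int_0^{t'}M(\gamma_s)\,ds\\
&=c-\gamma_{t'}-\D_t(\Gamma)+\D_{t'}(\gamma)+\int_t^{t'}\big(M(c)+I_s\big)\,ds .
\end{align*}
Suppose that $\Gamma=C^{(r)}$, or that $\Gamma=\hC$ and $t$ is a grid time. Then
\[
\Gamma'_t=M(c)+z_j+R^j(c)+O_t,
\]
where $O_s=\sum_{i\ne j}R^i(C^i_{s+r})+Y_{s+r}$ in the first case and $O_s=\sum_{i\ne j}R^i(\hC^i_{\us})+Y_{\us}$ in the second. In both cases $O$ is non-decreasing. If $s\in[t,t')$ lies in step $k$, then $c\in[\gamma_s,\Gamma_s]\subset\Lambda^j_k$, and so
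\[
\Gamma'_t\le M(c)+z_j+R^j(c)+O_s\le M(c)+I_s+J_k .
\]
Together with Lemma~\ref{lem:defect}, this gives $N(c)\ge(t'-t)\Gamma'_t-3P^r_T$. Thus \eqref{eq:catch} holds for all $t$ if $\Gamma=C^{(r)}$, and for grid times $t$ if $\Gamma=\hC$. This is all that we shall use.

Now let $\Gamma_u>\gamma_u$ and $s_0=\inf\{t:\Gamma_t>\gamma_u\}$. Then $\Gamma_{s_0}\le\gamma_u+C_h\le\gamma_u+hZ^*$. For $t\in(s_0+h,u-h)$ we have $\Gamma'_t\le Q/(u-t)$, by \eqref{eq:catch} applied at $t$ or at $\ut$. On the rest of $[s_0,u]$, which has length at most $2h$, we have $\Gamma'\le Z^*$. Integrating $\Gamma'$ over $[s_0,u]$ proves the lemma.
\end{proof}

\section{Rates of convergence on $\R_+^m$}\label{sec:clocks}

We keep the notation of Section~\ref{sec:path}, and put $e(t)=\sum_{i\le m}\E|C^i_t-\hC^i_t|$.

\begin{lemma}\label{lem:P}
For every $j\le m$ and $t\le T$,
\[
\frac1h\int_0^h\E P^r_t\,dr\le Kh\ell_h+Kh\sum_{t_k<t}e(t_k).
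\]
\end{lemma}

\begin{proof}
Lemmas \ref{lem:moments} and \ref{lem:debt} give $\E C_h\le Kh$ and $\E V_k^-\le Kh\ell_h$. The endpoints of $\Lambda^i_k$ are $\Hh^i$-stopping times, and its length is at most $|C^i_{t_k}-\hC^i_{t_k}|+3hZ^*$. By \eqref{eq:wald},
\[
\E J_k\le K(h+e(t_k)),\qquad \E[S_k^2\mid\Hh^j_{c_k}]\le KhV_k^+ .
\]
In particular $\E[S_k^2/V_k;V_k>0]\le Kh$, and Lemma~\ref{lem:meet} yields
\[
\frac1h\int_0^h\E\big[S_k\one_{\mathcal R_k}(r)\big]\,dr\le K(h+e(t_k)).
\]
It remains to bound $A(\chi)$ for $\chi=1$ and $\chi=\chi^r$. Since $C_{t_k+r}$ and $c_k$ are stopping times, $\chi^r_{t_k}$ is $\Hh^j_{c_k}$-measurable. By \eqref{eq:wald}, $(A_{t_k}(\chi))_k$ is therefore a martingale for $(\Hh^j_{c_k})_k$. On step $k$, $A(\chi)$ differs from $A_{t_k}(\chi)$ by at most $hS_k$. Doob's inequality gives
\[
\E\sup_{s\le T}A_s(\chi)^2\le Kh^2\sum_{t_k<T}\E S_k^2\le Kh^2 .\qedhere
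\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for the clocks]
Let $\gamma=C^{(r)}\wedge\hC$ and $\bar\gamma=C^{(r)}\vee\hC$. For each $s$, both $\gamma_s$ and $\bar\gamma_s$ are integrable $\Hh^j$-stopping times, so that $\E M(\gamma_s)=\E M(\bar\gamma_s)=0$. By Lemma~\ref{lem:defect},
\begin{equation}\label{eq:maxmin}
\E|C_{t+r}-\hC_t|=\E(\bar\gamma_t-\gamma_t)=\E\big(\D_t(\bar\gamma)-\D_t(\gamma)\big)\le2\,\E P^r_t .
\end{equation}
Also, $\E(C_{t+r}-C_t)\le Kh$. Averaging over $r$, summing over $j$ and using Lemma~\ref{lem:P}, we obtain
\[
e(t)\le Kh\ell_h+Kh\sum_{t_k<t}e(t_k).
\]
The discrete Gronwall lemma gives $e(t)\le Kh\ell_h$ at grid times, and then the same inequality gives it for all $t\le T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uniform} for the clocks]
By Lemma~\ref{lem:P} and the bound just proved, there is a deterministic $r\in[0,h]$ such that $\E P^r_T\le Kh\ell_h$. Take $\gamma$, $\Gamma$ and $N$ as in Lemma~\ref{lem:uniform}. The process $N$ is an average of stopped martingales. It is therefore a c\`adl\`ag $\Hh^j$-martingale started at zero, and $\E N(\infty)^2\le K$. Moreover,
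\[
N(\infty)=\Gamma_T-\gamma_T-\D_T(\Gamma)+\D_T(\gamma),
\]
so that $\E|N(\infty)|\le Kh\ell_h$ by \eqref{eq:maxmin} and Lemma~\ref{lem:defect}. Doob's inequalities give
\[
\Pp(\sup N>a)\le\min\big(1,\;Kh\ell_h/a,\;K/a^2\big).
\]
Integrating these three bounds over $(0,h)$, $(h,1/h)$ and $(1/h,\infty)$ respectively, we find that $\E Q\le Kh\ell_h\log(1/h)$. Apply Lemma~\ref{lem:uniform} with both choices of $\Gamma$, and note that
\[
|C-\hC|\le hZ^*+(C^{(r)}-\gamma)+(\hC-\gamma)\quad\text{on }[0,T].\qedhere
\]
\end{proof}

\section{Rates of convergence on $\R_+^m\times\R^n$}\label{sec:process}

We now restore the indices. Let $\widetilde X^i_c=X^i_c-c\,\E X^i_1$. Absorbing the means of the $X^i$ into a matrix $\widetilde\beta$, we can write
\[
Z_t=z+\sum_i\widetilde X^i(C^i_t)+Y_t+C_t\widetilde\beta,\qquad
V_t=z+\sum_i\widetilde X^i(\hC^i_{\ut})+Y_{\ut}+\hC_{\ut}\widetilde\beta .
\]
The map $\Pi$ is a contraction which fixes $Z_t$. Hence $|Z_t-\hZ_t|\le w_t+K\int_0^t|Z_s-\hZ_s|\,ds$, where
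\[
w_t=\sum_i\big|\widetilde X^i(C^i_t)-\widetilde X^i(\hC^i_{\ut})\big|+|Y_t-Y_{\ut}|+K\int_{\ut}^t|Z_s|\,ds .
\]
Gronwall's lemma, applied to each path, gives
\begin{equation}\label{eq:w}
|Z_t-\hZ_t|\le w_t+K\int_0^tw_s\,ds .
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
Let $p\in\{1,2\}$ and suppose that the drivers have finite moments of order $p$. Let $\tau$ and $\tau'$ be $\Hh^i$-stopping times with means at most $K$. Then
\[
\|\widetilde X^i(\tau)-\widetilde X^i(\tau')\|_p\le K\big(\E|\tau-\tau'|\big)^{1/2}.
\]
For $p=1$ this follows from \eqref{eq:wald}, and for $p=2$ from Wald's second identity. Taking $\tau=C^i_t$ and $\tau'=0$, and applying Gronwall's lemma to the equation for $Z$, we get $\|Z_t\|_p\le K$. Taking $\tau=C^i_t$ and $\tau'=\hC^i_{\ut}$, for which $\E|\tau-\tau'|\le Kh\ell_h$, we then get $\|w_t\|_p\le K\sqrt{h\ell_h}$. We conclude by \eqref{eq:w}.
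\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:uniform}]
If $B$ is a standard Brownian motion, there is a random variable $\xi\ge0$, whose mean is a finite absolute constant, such that
\begin{equation}\label{eq:modulus}
|B_{u'}-B_u|^2\le h\xi+64(u'-u+h)\log(e+u'/h)\qquad\text{for all }0\le u\le u'.
\end{equation}
To see this, scale to $h=1$. For integers $0\le a<a'$, the squared oscillation $O_{a,a'}$ of $B$ on $[a,a']$ satisfies $\Pp(O_{a,a'}>y)\le2e^{-y/(8(a'-a))}$. We may thus take
\[
\xi=\sum_{a<a'}\big(O_{a,a'}-32(a'-a)\log(1+a')\big)^+,
\]
whose mean is at most $\sum_{a<a'}16(a'-a)(1+a')^{-4}<\infty$.

When there are no jumps, the Burkholder--Davis--Gundy inequality and Gronwall's lemma give $\E\sup_{t\le T}(|Z_t|^4+|\hZ_t|^4)\le K$. Put $\delta=\sup_{t\le T}|C^i_t-\hC^i_{\ut}|$ and $\bar C=C^i_T\vee\hC^i_T$, so that $\delta\le\bar C$. Splitting according to whether $\bar C\le1/h$, we find that
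\[
\E\big[(\delta+h)\log(e+\bar C/h)\big]\le K\log(1/h)\,\E(\delta+h)+Kh\,\E\bar C^3\le Kh\ell_h\log^3(1/h).
\]
Applying \eqref{eq:modulus} to the coordinates of $\widetilde X^i$ and of the Brownian part of $Y$, we obtain $\E\sup_{t\le T}w_t^2\le Kh\ell_h\log^3(1/h)$. We conclude again by \eqref{eq:w}.
\end{proof}

\begin{remark}\label{rem:moments}
For arbitrary drivers, let $\zeta$ be the explosion time of $Z$, and delete all jumps of size larger than $a$. Consider the event that $\zeta>T$, that no $X^i$ has such a jump before $C^i_T+1$, and that $Y$ has none before $T$. It increases to $\{\zeta>T\}$ as $a\to\infty$. On this event the solution is unchanged on $[0,T]$. So is the scheme, provided that its clocks stay within distance $1$ of the exact ones, which by Theorem~\ref{th:uniform} fails with vanishing probability. Hence, with no moment assumption, the variables $|C^j_T-\hC^j_T|/(h\ell_h)$ and $|Z_T-\hZ_T|/\sqrt{h\ell_h}$ are tight on $\{\zeta>T\}$ as $h\to0$.
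\end{remark}

\section{Applications}\label{sec:appl}

In this section $K$ may depend on all the parameters of the model.

\subsection{Total variation in the Heston model}

\begin{lemma}\label{lem:tv}
Let $B$ be a Brownian motion in a filtration $\Hh$, let $B^\perp$ be independent of $\Hh_\infty$, and let $X^{1,2}$ be given by \eqref{eq:drivers} with $|\rho|<1$. For integrable $\Hh$-stopping times $\tau,\tau'$ and $a\in(0,1]$,
\[
\tv\big(X^{1,2}(\tau),X^{1,2}(\tau')\big)\le K\Big(\frac{\E|\tau-\tau'|}a+\Pp(\tau<2a)\Big).
\]
\end{lemma}

\begin{proof}
Since $\Pp(\tau'<a)\le\Pp(\tau<2a)+\E|\tau-\tau'|/a$, we may replace $\tau$ and $\tau'$ by $\tau\vee a$ and $\tau'\vee a$. Let $\varphi$ be a Borel function bounded by $1$, and put $g(c,y)=\E\varphi(\rho y+\bar\rho B^\perp_c-c/2)$. Then $\E\varphi(X^{1,2}(\tau))=\E g(\tau,B_\tau)$, and similarly for $\tau'$. Differentiation of the Gaussian density shows that $\partial_cg$, $\partial_yg$ and $\partial_y^2g$ are bounded by $K/a$ for $c\ge a$. Apply It\^o's formula between $\tau\wedge\tau'$ and $\tau\vee\tau'$. The sign of $\tau-\tau'$ is $\Hh_{\tau\wedge\tau'}$-measurable, so the stochastic integral does not contribute, and
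\[
|\E g(\tau,B_\tau)-\E g(\tau',B_{\tau'})|\le K\,\E|\tau-\tau'|/a .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tv}]
We have $x_T=x_0+X^{1,2}(C_T)$ and $\widehat x_T=x_0+X^{1,2}(\hC_T)$, where both clocks are stopping times of the filtration of $B$. Since $b>0$, Theorem~\ref{th:main} gives $\E|C_T-\hC_T|\le Kh$. Take $a=v_0^2/(64\sigma^2\log(1/h))$. We may assume that $h$ is so small that $a\le1$, $4a<v_0T$ and $8a|\kappa|\le v_0$. If $\sigma B>-v_0/4$ on $[0,2a]$, then $v\ge v_0/2$ as long as $C\le2a$, and therefore $C_T\ge2a$. Hence $\Pp(C_T<2a)\le\exp(-v_0^2/(64\sigma^2a))=h$, and Lemma~\ref{lem:tv} applies.
\end{proof}

\subsection{Multilevel Monte Carlo}

\begin{proof}[Proof of Corollary~\ref{cor:mlmc}]
Let $F_l$ be the value of $F$ on the scheme of span $2^{-l}$ for $l\ge1$, and put $F_0=0$. By Theorems \ref{th:main} and \ref{th:uniform}, $\E|F_l-F(Z)|^2\le K2^{-l}l^4$.

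The pair $(F_l,F_{l-1})$ can be sampled from the same drivers at expected cost $O(2^l)$. Run the finer scheme first, and store the values of the Brownian parts at the points it visits, together with the jumps. The coarser scheme visits each driver at increasing points. The values it needs are obtained in a single pass, from Brownian bridges or from fresh increments.

Let $L$ be the least integer with $2^{-L}L^4\le\varepsilon^2$. For $1\le l\le L$, estimate $\E(F_l-F_{l-1})$ from $\lceil\varepsilon^{-2}L^52^{-l}\rceil$ independent samples, and add the results. The squared bias and the variance are $O(\varepsilon^2)$, and the expected cost is $O(\varepsilon^{-2}L^6)$, with $L=O(\log(1/\varepsilon))$.
\end{proof}

\subsection{The rough Heston model}

\begin{proof}[Proof of Theorem~\ref{th:rough}]
Take a weak solution of \eqref{eq:rough}. By \cite{ALP}, the moments of $v_t$ are locally bounded in $t$, and the H\"older norms of $v$ of order less than $H$ have finite moments of all orders. By the Dambis--Dubins--Schwarz theorem, on an extension of the space there is a Brownian motion $B$ in a filtration $\Hh$ such that the $C_t$ are stopping times and $\int_0^t\sqrt{v}\,dW=B(C_t)$. Take $B^\perp$ independent of $\Hh_\infty$. Then $x_T=x_0+X^{1,2}(C_T)$ has the law of the log-price. Run \eqref{eq:roughscheme} with the same drivers, so that the $\hC_t$ are also stopping times. Write $X=X^{1,1}$, and $V_t=V_k$ on step $k$. We may assume that $h$ is small.

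The process $U_t=bt+X(\hC_t)$ is a continuous semimartingale with drift $(b-\kappa V_t^+)\,dt$ and bracket $\sigma^2V_t^+\,dt$, and
\[
V_t-v_0=\int_0^{\ut}G(\ut-\us)\,dU_s .
\]
Since $G$ is decreasing and $G^2$ is locally integrable, Gronwall's lemma for weakly singular kernels gives $\sup_{t\le T}\E V_t^2\le K$.

\emph{Step 1: the overshoot.} The sequence $a_n=(n+1)^{\alpha-1}$ is log-convex. By Kaluza's theorem \cite{Kaluza},
\[
\Big(\sum_{n\ge0}a_ny^n\Big)^{-1}=1-\sum_{n\ge1}p_ny^n\qquad\text{with }p_n\ge0 .
\]
Clearly $\sum p_n\le1$ and $p_1=a_1\ge1/2$. (See \cite{Alf25} for related uses of such kernels to preserve positivity.) Inverting the convolution in \eqref{eq:roughscheme}, and discarding the non-negative terms in $v_0$ and $b$, we obtain
\[
V_{k+1}\ge\sum_{n=1}^{k+1}p_nV_{k+1-n}+G(h)\big(X(c_{k+1})-X(c_k)\big).
\]
Put $\xi_k=-\inf_{u\ge0}\big[p_1u/h+G(h)(X(c_k+u)-X(c_k))\big]$. This is an exponential variable with mean at most $KhG(h)^2\le Kh^{2H}$. Hence $\xi=\max_{t_k\le T}\xi_k$ has mean at most $Kh^{2H}\log(1/h)$.

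We claim that $V_k\ge-\xi/p_1$ for $t_k\le T$, and argue by induction. If $V_k\le0$, then $c_{k+1}=c_k$ and $V_{k+1}\ge-\xi/p_1$. If $V_k>0$, then taking $u=hV_k$ gives $V_{k+1}\ge-\xi-(1-p_1)\xi/p_1=-\xi/p_1$. Thus
\begin{equation}\label{eq:roughdebt}
\sup_{t\le T}\E V_t^-\le Kh^{2H}\log(1/h).
\end{equation}

\emph{Step 2: the defect.} Let $L(t)=t^{-\alpha}/\Gamma(1-\alpha)$, so that $L*G=1$ and $L*(v-v_0)(t)=bt+X(C_t)$. For the scheme we have
\[
\D_t:=L*(V^+-v_0)(t)-U_t=L*V^-(t)+\int_0^t\big(\lambda(t-\us)-1\big)\,dU_s,
\]
where $\lambda(y)=\int_h^yL(y-u)G(\underline u)\,du$ for $y>h$ and $\lambda(y)=0$ otherwise. For $y\le4h$ we have $0\le\lambda(y)\le K$. For $y>4h$ we use $L*G=1$ and the bound $|G(\underline u)-G(u)|\le Khu^{\alpha-2}$, valid for $u\ge h$. Splitting the second integral below at $y/2$, we get
\[
|\lambda(y)-1|\le\int_0^hL(y-u)G(u)\,du+Kh\int_h^yL(y-u)u^{\alpha-2}\,du\le K(h/y)^\alpha .
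\]
Since $2\alpha>1$, it follows that $\int_0^t(\lambda(t-\us)-1)^2\,ds\le Kh$. With \eqref{eq:roughdebt}, this gives
\[
\sup_{t\le T}\E|\D_t|\le K\varepsilon_h,\qquad\varepsilon_h=h^{2H}\log(1/h)+h^{1/2}.
\]

\emph{Step 3: comparison of the clocks.} For a locally Lipschitz function $f$ with $f_0=0$, integration by parts gives
\[
L*f'(t)=L(t)f_t+\int_0^t(f_t-f_{t-s})\,|L'(s)|\,ds .
\]
This implies the well-known convexity inequality $L*|f|'(t)\le\operatorname{sgn}(f_t)\,L*f'(t)$; compare \cite{VZ}. Take $f=C-\hC$, for which $L*f'(t)=X(C_t)-X(\hC_t)-\D_t$. Optional stopping at the maximum and the minimum of $C_t$ and $\hC_t$ gives
\[
\E\big[\operatorname{sgn}(f_t)\big(X(C_t)-X(\hC_t)\big)\big]=-\kappa\,\E|f_t| .
\]
Convolving the convexity inequality with $G$ and taking expectations, we find that
\[
\E|f_t|\le\int_0^tG(t-s)\big(|\kappa|\,\E|f_s|+K\varepsilon_h\big)\,ds .
\]
Hence $\sup_{t\le T}\E|f_t|\le K\varepsilon_h$, which is the first assertion.

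Optional stopping also gives $\E|x_T-\widehat x_T|\le K\sqrt{\varepsilon_h}$. Finally, $v_0>0$ and the moment bounds on the H\"older norm of $v$ imply that $1/C_T$ has moments of all orders. Lemma~\ref{lem:tv} with $a=h^\eta$, for $\eta>0$ small, then gives the bound in total variation.
\end{proof}

\end{document}
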